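\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\floor[1]{\lfloor #1\rfloor}
\newcommand\ceil[1]{\lceil #1\rceil}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Book drawings of $K_{k+d,n}$ in $k$ pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em $k$-page drawing} of a graph places the vertices on a line and each edge in one of $k$ half-planes bounded by that line. The least possible number of crossings is the {\em $k$-page crossing number} $\nu_k$. De Klerk, Pasechnik, and Salazar found $\nu_k(K_{k+1,n})$ for $2\le k\le 6$, with the help of a computer, and estimated it for large $k$. We prove, without a computer, that their exact formula holds for every $k\ge2$ and every $n$. Equivalently, for every $m\ge 3$ the pagenumber of $K_{m,n}$ is $m$ if and only if $n>\floor{m^2/4}$. We then extend the formula, in asymptotic form, to $K_{k+d,n}$ with $d=o(k)$. The answer changes at each of the exponents $d=k^{1/2},k^{2/3},k^{3/4},\ldots$. If $nd/k^2\to\infty$, then $\nu_k(K_{k+d,n})\sim 2d^2n^2/k^2$ for $d\ll k^{1/2}$, and $\nu_k(K_{k+d,n})\sim(1+1/r)\,d^2n^2/k^2$ for $k^{(r-1)/r}\ll d\ll k^{r/(r+1)}$.
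\end{abstract}

{\bf Keywords:} book crossing number, pagenumber, complete bipartite graphs

{\bf AMS Subject Classification:} 05C10, 05C35, 05C62

\section{Introduction}

We work throughout with the circular model of book drawings. A {\em $k$-page drawing} of a graph $G$ is an arrangement of its vertices on a circle, together with an assignment of each edge to one of $k$ {\em pages}. Two edges {\em interleave} if their four ends are distinct and alternate around the circle, and a {\em crossing} is a pair of interleaving edges in the same page. We write $\nu_k(G)$ for the least number of crossings in such a drawing. A drawing without crossings is an {\em embedding}, and the {\em pagenumber} of $G$ is the least $k$ with $\nu_k(G)=0$.

A {\em twist} is a set of pairwise interleaving edges. In a $k$-page drawing, a twist of size $k+y$ contains at least $y$ crossings. In $K_{m,n}$ we call the $m$ vertices of the first class {\em black} and the $n$ others {\em white}.

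Since $K_{k,n}$ embeds in $k$ pages, with one star in each, crossings first become unavoidable for the graphs $K_{k+d,n}$ with $d\ge1$ small. Their crossing numbers will be expressed through the function
\[
T(n,\ell):=\sum_{j\ge1}(n-j\ell)_+\qquad(n,\ell>0),
\]
where $x_+:=\max\{x,0\}$. If $n$ and $\ell$ are integers and $n=x\ell+q$ with $0\le q<\ell$, then $T(n,\ell)=q\binom{x+1}{2}+(\ell-q)\binom x2$. This is the number of edges in $\ell$ disjoint cliques of nearly equal sizes with $n$ vertices in all. In general,
\begin{equation}\label{eq:T}
\frac{n^2}{2\ell}-\frac n2\le T(n,\ell)\le\frac{n^2}{2\ell},
\qquad\text{and}\qquad
c\,T(n,c\ell)\le T(n,\ell)\quad\text{for }c\ge1.
\end{equation}
The last inequality holds because $\ell\,T(n,\ell)$ is continuous in $\ell$ and has piecewise derivative $J(n-(J+1)\ell)\le0$, where $J=\floor{n/\ell}$.

\subsection{Pagenumbers of $K_{m,n}$}

The first bounds on the pagenumber of $K_{m,n}$ are due to Bernhart and Kainen~\cite{BK} and to Muder, Weaver, and West~\cite{MWW}. Enomoto, Nakamigawa, and Ota~\cite{ENO} embedded $K_{m,\floor{m^2/4}}$ in $m-1$ pages, and showed that the least $n$ for which $K_{m,n}$ needs $m$ pages is $m^2/4+O(m^{7/4})$. De Klerk, Pasechnik, and Salazar~\cite[Theorem~3]{dKPS} proved that this least $n$ is $\floor{m^2/4}+1$ for $3\le m\le7$, by checking all vertex orders with a computer.

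\subsection{$k$-page drawings of $K_{m,n}$}

From these pagenumbers they deduced~\cite[Theorem~4]{dKPS} that
\begin{equation}\label{eq:old}
\nu_k(K_{k+1,n})=T\bigl(n,\floor{(k+1)^2/4}\bigr)\qquad\text{for }2\le k\le6.
\end{equation}
For arbitrary $k$ they showed that the right-hand side is an upper bound, and obtained the lower bound $2n^2/(k^2+2000k^{7/4})-n$ \cite[Lemma~20 and Theorem~5]{dKPS}. For $K_{k+d,n}$ with $2\le d\le k$ and $n$ large, their general construction~\cite[Theorem~6]{dKPS} has about $dn^2/(2k)$ crossings.

Several neighbouring problems have been treated in recent preprints. A proof of Zarankiewicz's conjecture is given in~\cite{OAI}; it implies the value of $\nu_2(K_{m,n})$. The value of $\nu_k(K_n)$ is determined in~\cite{Kn}, and new lower bounds for multiplanar crossing numbers of $K_{m,n}$ appear in~\cite{CL}. The latter concern a fixed number of planes and $m,n\to\infty$, whereas here $m$ is close to the number of pages.

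\section{Main results}

\subsection{Exact pagenumbers}

Our first result says that the embedding of Enomoto, Nakamigawa, and Ota is always best possible.

\begin{theorem}\label{thm:page}
For every $m\ge3$, the pagenumber of $K_{m,n}$ equals $m$ if and only if $n>\floor{m^2/4}$.
\end{theorem}

The proof, in Section~\ref{sec:page}, is a double count. It shows that if the white vertices of an $(m-1)$-page embedding form $t$ runs on the circle, then $n\le t(m-t)+2$. An analysis of the cases of near-equality does the rest.

\subsection{The $k$-page crossing number of $K_{k+1,n}$: the exact value}

Theorem~\ref{thm:page} removes the restriction $k\le 6$ from~\eqref{eq:old}.

\begin{theorem}\label{thm:exact}
For all integers $k\ge2$ and $n\ge1$,
\[
\nu_k(K_{k+1,n})=T\bigl(n,\floor{(k+1)^2/4}\bigr).
\]
\end{theorem}

This is the whole range in which the formula holds, as $\nu_1(K_{2,2})=0$.

\subsection{The $k$-page crossing number of $K_{k+d,n}$: sharp estimates}

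For general $d$, the natural extension of the optimal drawings of $K_{k+1,n}$ has about $d\,T(n,k^2/(4d))$ crossings. This turns out to be asymptotically optimal for $d\ll\sqrt k$, but not for $d\gg\sqrt k$. Here $f\ll g$ means $f=o(g)$ as $k\to\infty$.

\begin{theorem}\label{thm:general}
Let $d=d(k)$ be a positive integer in one of the following ranges, and put $\ell:=\gamma k^2/d$, where
\[
\gamma:=\begin{cases}
1/4&\text{if } d\ll k^{1/2},\\
r/(2r+2)&\text{if } k^{(r-1)/r}\ll d\ll k^{r/(r+1)}\text{ for a fixed integer }r\ge2,\\
1/2&\text{if } d=k^{1-o(1)}\text{ and }d\ll k.
\end{cases}
\]
Then for every $\eta\in(0,1)$, all sufficiently large $k$, and all $n\ge1$,
\[
d\,T\bigl(n,(1+\eta)\ell\bigr)\le\nu_k(K_{k+d,n})\le d\,T\bigl(n,(1-\eta)\ell\bigr).
\]
In particular, the largest $n$ for which $K_{k+d,n}$ embeds in $k$ pages is $(\gamma+o(1))k^2/d$, and
\[
\nu_k(K_{k+d,n})\sim\frac{d^2n^2}{2\gamma k^2}\qquad\text{whenever } n\gg k^2/d.
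\]
\end{theorem}

The case $d=1$ gives the limit in~\cite[Theorem~5]{dKPS}. Informally, the constants arise as follows. A drawing benefits from two groups of black vertices when their sizes differ by a factor of at least about $k/d$. In the $r$th range there is room for $r+1$ such sizes between $1$ and $k$, and $\gamma k^2$ is the largest possible number of pairs of black vertices taken from two different size classes.

The lower bound is proved in Section~\ref{sec:lower}, by finding many twists with more than $k$ edges that hardly overlap. The drawings are constructed in Section~\ref{sec:upper}, and Theorems~\ref{thm:exact} and~\ref{thm:general} are deduced in Section~\ref{sec:proofs}.

\section{Exact pagenumbers: proof of Theorem~\ref{thm:page}}\label{sec:page}

The graph $K_{m,n}$ always embeds in $m$ pages, and it embeds in $m-1$ pages if $n\le\floor{m^2/4}$ (see~\cite{ENO}, or Proposition~\ref{pro:two} below). So it remains to bound $n$ in an $(m-1)$-page embedding of $K_{m,n}$. We fix such an embedding.

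\subsection{Counting pages between runs and blocks}

A {\em run} is a maximal set of consecutive vertices of one color. Let $t$ be the number of white runs, and put $e:=m-t$. The edges between a white run $U$ and any set $Z$ of black vertices contain a twist of size $\min\{|U|,|Z|\}$. In particular $|U|\le m-1$. In this subsection we assume that $t\ge2$.

Divide the black runs into {\em blocks} of consecutive vertices, $s\ge t$ blocks in all. Each white run $U$ has two {\em neighbouring} blocks on the circle; the other $s-2$ blocks are {\em remote} from $U$. For a block $A$, let
\[
\mu(U,A):=\begin{cases}
\text{the number of pages containing a $U$--$A$ edge}&\text{if $A$ is remote from $U$,}\\
\min\{|U|,|A|\}&\text{otherwise.}
\end{cases}
\]
In both cases $\mu(U,A)\ge\min\{|U|,|A|\}$.

\begin{lemma}\label{lem:polygon}
The sum of $\mu(U,A)$ over all remote pairs is at most $(m-1)(s-2)$.
\end{lemma}

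\begin{proof}
Shrink each white run and each block to a point. This gives a polygon with $s$ black corners in which no two white corners are consecutive. The remote pairs joined in one page become noncrossing black--white diagonals, say $D$ of them. They cut the polygon into $D+1$ faces, each with at least two black corners. The faces have $s+D$ black corners altogether, so $D\le s-2$.
\end{proof}

\begin{lemma}\label{lem:run}
For every white run $U$ we have $\sum_A\mu(U,A)\ge|U|+s-1$.
\end{lemma}

\begin{proof}
Delete the white vertices outside $U$, and label the remaining vertices $u_1,\ldots,u_w$, $x_1,\ldots,x_m$ in cyclic order. For $i<i'$, the edges $u_ix_j$ and $u_{i'}x_{j'}$ interleave exactly when $j<j'$.

Let $\{x_1,\ldots,x_a\}$ be the first block. For $l\le\min\{w,a\}$ let $p_l$ be the page of $u_lx_l$; these pages are distinct. Move every edge $u_ix_j$ with $j\le a$ to page $p_{\min\{i,j\}}$. Two edges moved to the same page do not interleave. An edge $u_{i'}x_{j'}$ of page $p_l$ with $j'>a$ has $i'\le l$, so it does not interleave with an edge moved to $p_l$. Thus we still have an embedding. Treat the last block symmetrically. Now $\mu(U,A)$ is the number of pages containing a $U$--$A$ edge for {\em every} block $A$.

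Form the bipartite graph in which each block is joined to the pages it uses. A component whose blocks have $z$ vertices in all contains at least $\min\{w,z\}$ pages. There are fewer than $m$ pages, so some component contains at least $w$ of them. A component with $b$ blocks and $p\ge1$ pages has at least $b+p-1$ edges, and summing over the components gives the result.
\end{proof}

Define
\[
\sigma(U):=\sum_A\mu(U,A)-(|U|+s-1),\qquad
\delta(U):=\sum_{A\text{ neighbouring }U}(|A|-|U|)_+ .
\]
Both numbers are nonnegative, and we call their sum the {\em defect} of $U$. Note also that
\begin{equation}\label{eq:sigma}
\sigma(U)\ge\sum_A\bigl(\min\{|U|,|A|\}-1\bigr)-(|U|-1).
\end{equation}

\begin{proposition}\label{pro:count}
Let $D$ be the sum of the defects of the white runs.
\begin{itemize}
\item[\rm(a)] If the blocks are the black runs, then $n+D\le te+2$.
\item[\rm(b)] If one black run, of size $a$, is divided into two blocks, and the others are not divided, then $n+D\le te+e+1-a$.
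\end{itemize}
\end{proposition}

\begin{proof}
Let $S$ be the sum of $|A|$ over all neighbouring pairs $(U,A)$. By the definitions, the sum in Lemma~\ref{lem:polygon} equals $n+t(s-1)-S+D$. Hence $n+D\le(m-1)(s-2)-t(s-1)+S$. In (a) we have $s=t$ and $S=2m$, and in (b) we have $s=t+1$ and $S=2m-a$.
\end{proof}

\subsection{The cases of near-equality}

\begin{proof}[Proof of Theorem~\ref{thm:page}]
Suppose for a contradiction that $n=\floor{m^2/4}+1$. Then $n\ge m$, so $t\ge2$. Unless we say otherwise, the blocks are the black runs. Since $te=\floor{m^2/4}-\floor{(t-e)^2/4}$, Proposition~\ref{pro:count}(a) gives $D+\floor{(t-e)^2/4}\le1$. Therefore
\begin{equation}\label{eq:near}
D\le1\qquad\text{and}\qquad t+D\le e+2.
\end{equation}
As $m\ge3$, this forces $e\ge1$. The numbers $|A|-1$ add up to $e$, and by Proposition~\ref{pro:count}(b) no black run has size $e+1$. So every black run has size at most $e$, and at least two black runs have size at least $2$.

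\medskip\noindent{\bf Case $t=2$.}
We use the following observation. Let white vertices $v_1,\ldots,v_w$ and black vertices $y_1,\ldots,y_{w+1}$ appear in this cyclic order, and suppose that the $2w$ edges $v_iy_i$, $v_iy_{i+1}$ use only $w$ pages. Then each of the paths $y_iv_iy_{i+1}$ lies in a single page, and these pages are distinct. Indeed, either edge of the $i$th path forms a twist of size $w$ with the edges $v_jy_j$ $(j<i)$ and $v_jy_{j+1}$ $(j>i)$.

Since $n>2(m-2)$, one white run $U$ has $m-1$ vertices and the other, $V$, has at least $m-2$. Label $U$ and the black vertices $u_1,\ldots,u_{m-1},x_1,\ldots,x_m$ in cyclic order. Then $V$ lies between $x_c$ and $x_{c+1}$, where $2\le c\le m-2$. By the observation, we may number the pages so that page $i$ contains the path $x_iu_ix_{i+1}$. This path separates $V$ from $x_1$ if $i\le c$, and from $x_m$ if $i>c$. So no page joins $V$ to both $x_1$ and $x_m$. Moreover, page $c$ joins $V$ to no vertex other than $x_c$ and $x_{c+1}$.

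Take $v_1,\ldots,v_{m-2}\in V$ in cyclic order. The edges $v_1x_{c+1}$ and $v_{m-2}x_c$ interleave, so by symmetry we may assume that the first is not in page $c$. Let $(y_1,\ldots,y_{m-1}):=(x_{c+1},\ldots,x_m,x_1,\ldots,x_{c-1})$. None of the edges $v_iy_i$, $v_iy_{i+1}$ is in page $c$, so the observation applies to them. Hence some path $x_mv_ix_1$ lies in a single page, a contradiction.

\medskip\noindent{\bf Case $t\ge3$.}
Call a white run {\em heavy} if it has at least $e$ vertices, and {\em light} otherwise. We claim that a light run $U$ with neighbours $A,A'$ satisfies
\begin{equation}\label{eq:light}
|A|+|A'|-2\le\sigma(U)+\delta(U).
\end{equation}
Put $w:=|U|$. If $w=1$, the left-hand side equals $\delta(U)$. Suppose that $2\le w<e$. Some black run $C$ has more than $w$ vertices, since otherwise \eqref{eq:sigma} would give $\sigma(U)\ge e-w+1\ge2$. The term of $C$ in \eqref{eq:sigma} is $w-1$, and another run contributes at least $1$. Thus $\sigma(U)\ge1$, and so $\delta(U)=0$. Hence $A$ and $A'$ have size at most $w$ and differ from $C$, and \eqref{eq:light} follows from \eqref{eq:sigma}.

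Suppose first that there are $t'\ge3$ heavy runs, and delete the light ones. A black run of the new embedding is either an old run, or the union of the old runs around $j\le t-3$ consecutive light runs. In the second case it has at most $j+1+D\le e$ vertices, by \eqref{eq:light} and \eqref{eq:near}. So $\mu(U,A)\ge|A|$ for all pairs in the new embedding, and the sum over its remote pairs is at least $m(t'-2)$. This contradicts Lemma~\ref{lem:polygon}.

So there are at most two heavy runs. The black runs of size at least $2$ are next to at least three white runs, and by \eqref{eq:light} each light one among these has positive defect. Hence there are exactly three such white runs, exactly one of them is light, and the neighbours of this light run $U$ have sizes $1$ and $2$. It follows that there is just one other black run of size at least $2$, and that its size is $e$. Divide that run into blocks of sizes $e-1$ and $1$. Since $n\ge te+1$, Proposition~\ref{pro:count}(b) says that all defects vanish for the new blocks. But $\delta(U)=1$ if $|U|=1$, and $\sigma(U)\ge1$ by \eqref{eq:sigma} if $2\le|U|\le e-1$. This contradiction completes the proof.
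\end{proof}

\section{$k$-page crossing numbers of $K_{k+d,n}$: lower bounds}\label{sec:lower}

This section is devoted to the following statement.

\begin{proposition}\label{pro:lower}
Let $1\le d\ll k$. Let $\gamma=1/2$, or let $\gamma=r/(2r+2)$, where $r\ge1$ is a fixed integer with $d\ll k^{r/(r+1)}$. For every $\eta>0$, all sufficiently large $k$, and all $n$,
\[
\nu_k(K_{k+d,n})\ge d\,T\bigl(n,(1+\eta)\gamma k^2/d\bigr).
\]
\end{proposition}

Put $m:=k+d$, $\varepsilon:=d/m$, and, in this section, $\ell:=\gamma m^2/d$. It suffices to prove the bound $d\,T(n,(1+O(\eta))\ell)$ for each sufficiently small fixed $\eta$. The constants in $O(\cdot)$ are absolute. The $o(\cdot)$ terms refer to $k\to\infty$; they may depend on $\eta$, but are uniform in $n$ and in all choices made below.

Fix a $k$-page drawing of $K_{m,n}$ with $\kappa$ crossings. By the definition of $T$ and by \eqref{eq:T}, we may assume that $n>\ell$ and $\kappa\le dn^2/(2\ell)\le2\varepsilon^2n^2$. In particular $n/m\to\infty$. Set
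\[
h:=\ceil{\eta n/m},\qquad g:=\ceil{\eta^2n/m},
\]
and let $\lambda$ be an integer with $1\le\lambda\le n/\ell$. Then
\begin{equation}\label{eq:lambda}
\lambda\le4\varepsilon n/m=o(g),\qquad \lambda m=o(n),\qquad\lambda m^2\le4dn.
\end{equation}
For each $\lambda$ we shall construct nearly $n$ twists. Each of them joins a short arc, its window, to the rest of the circle. The black vertices outside the window are matched to white vertices inside it, at spacing $\lambda$. Then black vertices inside the window are matched to white vertices outside it, where this is possible.

\subsection{Bunches}

We first group the black vertices, using a discrete form of F.~Riesz's rising sun lemma. Going clockwise, write an opening bracket for each white vertex and $h$ closing brackets for each black vertex, and match the brackets cyclically. Exactly $N:=n-hm$ white vertices remain unmatched; call them {\em free}. A {\em bunch} is a nonempty arc consisting of all the vertices between two consecutive free vertices. Its {\em size} is its number of black vertices. We write $a,a'$ for the sizes of bunches $A,A'$.

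A bunch of size $a$ has $ha$ white vertices, and each of its initial segments has at least $h$ times as many white vertices as black ones. The latter property is then shared by every arc that starts just after a bunch.

\begin{lemma}\label{lem:turan}
Let $\rho:=4\varepsilon/\eta$, and let $S:=\sum a\min\{a',\rho a\}$, summed over all ordered pairs $(A,A')$ of bunches. Then $S\le(\gamma+o(1))m^2$.
\end{lemma}

\begin{proof}
The pairs with $a'<a$ contribute at most $m^2/2$. Every other pair contributes at most $\rho aa'$, for a total of at most $\rho m^2=o(m^2)$. This settles the case $\gamma=1/2$.

Otherwise let $\Lambda:=m^{1/(r+1)}$, so that $\rho\Lambda=o(1)$. Give each bunch a class $i\in\{0,\ldots,r\}$ with $\Lambda^i\le a\le\Lambda^{i+1}$, and let $m_i$ be the total size of class $i$. The pairs in which $A'$ has the lower class contribute at most $\sum_{i>j}m_im_j\le\gamma m^2$. All other pairs have $a\le\Lambda a'$, and contribute at most $\rho\Lambda m^2$ together.
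\end{proof}

\subsection{Primary edges}

Unroll the circle to a periodic line, and number the free vertices $f_j$ $(j\in\mathbb Z)$ in order. Let $\beta(j)$ be the signed number of black vertices from $f_0$ to $f_j$, and put
\[
c(j):=j-\lambda\beta(j),\qquad M:=N-\lambda m=(1-O(\eta))n.
\]
Since $c(j+1)\le c(j)+1$ and $c(j+N)=c(j)+M$, the function $c$ takes every integer value. So we can choose a set $\Omega\subseteq\{0,\ldots,N-1\}$ of $M$ indices on which the values of $c$ are distinct modulo $M$. All averages below are over $\omega\in\Omega$. For fixed $i<j$, summing over all $N$ values of $\omega$ shows that
\begin{equation}\label{eq:avg}
\text{on average, at most $(j-i)m/M$ black vertices lie between $f_{\omega+i}$ and $f_{\omega+j}$.}
\end{equation}

Given $\omega\in\Omega$, order the vertices of the circle linearly, starting at $f_\omega$. The {\em window} is the arc $[f_\omega,f_{\omega+\lambda m})$. For $\omega\le j<\omega+N$, the {\em slot} of a bunch lying between $f_j$ and $f_{j+1}$ is the arc
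\[
\bigl[f_{c(\omega)+\lambda\beta(j)},\,f_{c(\omega)+\lambda\beta(j+1)}\bigr).
\]
The slots partition the window and come in the same order as their bunches. The slot of $A$ has $\lambda a$ free vertices.

A bunch is {\em outer} if it is not in the window. For a white vertex $u$, let $u+i$ denote the $i$th white vertex after $u$, free or not. If $A$ is an outer bunch with black vertices $b_0,\ldots,b_{a-1}$ in order, and its slot starts at $u$, then the {\em primary edges} of $A$ join $b_j$ to $u+\lambda j$ for $0\le j<a$. These white vertices lie in the slot, so all the primary edges together form a twist. A black vertex is {\em covered} if it lies between $u$ and $u+\lambda(a-1)$ for some outer bunch $A$.

\begin{lemma}\label{lem:primary}
\begin{itemize}
\item[\rm(a)] Given $\lambda$, a bunch $A$, and a free vertex $u$, there is at most one $\omega\in\Omega$ for which $A$ is outer and its slot starts at $u$. Hence, given $\lambda$, an edge is primary for at most one $\omega$.
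\item[\rm(b)] Two distinct edges are both primary for at most one pair $(\lambda,\omega)$.
\item[\rm(c)] On average, at most $\lambda S/M$ black vertices are covered.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $A$ follows $f_j$ and its slot starts at $f_i$, then $j-N<i\le j$, because $A$ is outer. So $A$ and $u$ determine $(i,j)$ up to a multiple of $(N,N)$. They therefore determine $c(\omega)=i-\lambda\beta(j)$ modulo $M$.

(b) Name the edges $ub$ and $u'b'$ so that their ends have the cyclic order $u,u',b,b'$. Whenever both edges are primary, this is also the linear order. Let $b$ and $b'$ have indices $j$ and $j'$ in their bunches $A$ and $A'$. By (a), it suffices to show that $\lambda$ is determined. This is clear if $A=A'$. Otherwise let $p\ge a>j$ be the number of black vertices from the start of $A$ to the start of $A'$. The arc $[u-\lambda j,\,u'-\lambda j')$ must contain exactly $\lambda p$ free vertices. If $\lambda$ increases by $z\ge1$, this arc gains at most $zj$ free vertices, while $\lambda p$ increases by $zp>zj$.

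(c) The arc from $u$ to $u+\lambda(a-1)$ starts at a free vertex, so it meets a bunch $A'$ in an initial segment. This segment has at most $\min\{a',\lambda a/h\}\le\min\{a',\rho a\}$ black vertices, and it is nonempty for at most $\lambda a$ choices of $u$. Now apply (a) and sum over $A$ and $A'$.
\end{proof}

\subsection{Secondary edges}

The black vertices of the window will be matched into a sparse set of white vertices. Cut the cyclic sequence of white vertices into intervals of lengths between $g$ and $2g$, and {\em reserve} one vertex from each interval, uniformly and independently. By Markov's inequality, we can fix a choice in which at most $6\kappa/g$ crossings involve a reserved vertex, and at most $3\kappa/g^2$ involve two. An edge is {\em bad} if it belongs to a crossing of the second kind. There are at most $6\kappa/g^2\le12d^2/\eta^4$ bad edges. Note that an arc with $y\ge1$ reserved vertices has at most $6gy$ white vertices.

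Let $b$ be a black vertex. An arc is {\em $b$-dense} if more than an $\eta$-fraction of its reserved vertices are joined to $b$ by bad edges. A bunch $A$ is {\em dangerous for $b$} if its last vertex lies in a $b$-dense arc with at least $\eta\varepsilon a$ reserved vertices.

\begin{lemma}\label{lem:danger}
On average, $o(d)$ black vertices lie in the slot of an outer bunch that is dangerous for them.
\end{lemma}

\begin{proof}
Suppose that $b$ is incident with $x$ bad edges, and let $J$ be the union of the $b$-dense arcs. A minimal family of such arcs with union $J$ covers no vertex more than twice, so $J$ has at most $2x/\eta$ reserved vertices.

Consider a component of $J$ with $y$ reserved vertices, and the dangerous bunches that end in it. Those contained in the component have total size at most $6gy/h\le y$. There is at most one other, and its size is at most $y/(\eta\varepsilon)$. So the bunches that are dangerous for $b$ have total size at most $4x/(\eta^2\varepsilon)$.

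By Lemma~\ref{lem:primary}(a), there are at most $\lambda a$ values of $\omega$ for which $A$ is outer and $b$ is in its slot. Summing over $b$ and using \eqref{eq:lambda}, we bound the average in question by
\[
\frac{\lambda}{M}\cdot\frac{4}{\eta^2\varepsilon}\cdot\frac{12d^2}{\eta^4}=O\Bigl(\frac{d^2}{\eta^6m}\Bigr)=o(d).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:twists}
For each $\lambda$ there are twists $\tau_{\lambda,\omega}$ $(\omega\in\Omega)$ such that
\[
\sum_{\omega\in\Omega}(|\tau_{\lambda,\omega}|-k)_+\ge(1-O(\eta))dn-\lambda S.
\]
Each $\tau_{\lambda,\omega}$ consists of edges that are primary for $(\lambda,\omega)$, and of {\em secondary} edges, which have a reserved end and are not bad.
\end{lemma}

\begin{proof}
Let $X$ be the number of black vertices in the window. By \eqref{eq:avg} and \eqref{eq:lambda}, its average is $O(d)$.

Put $\Delta:=\ceil{\eta^2n}$, and call a bunch {\em near} if, on the circle, it lies between $f_{\omega-\Delta}$ and $f_{\omega+\Delta}$. The bunches in the window are near. Call $\omega$ {\em regular} if the near bunches have total size at most $\eta m$. By \eqref{eq:avg} and Markov's inequality, all but an $O(\eta)$-fraction of the indices in $\Omega$ are regular. For the others we take the empty twist. From now on let $\omega$ be regular, so that $X\le\eta m$.

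\smallskip\noindent{\em Groups.}
For a bunch $A$ that is not near, the {\em group} of $A$ is the set of uncovered black vertices in its slot for which $A$ is not dangerous. These vertices come after the white ends of all primary edges of $A$. Discard the group if it has fewer than $\eta\varepsilon a$ vertices.

\smallskip\noindent{\em Batches.}
Go through the remaining groups in order, and collect them into {\em batches} as follows. A batch starts with the first unused group, say that of $A_0$. While the batch has $y$ vertices, its {\em range} is the arc that starts just after $A_0$ and ends at the $2y$th reserved vertex after $A_0$. If the bunch of the next group ends in the current range, add that group to the batch, update the range, and repeat. Otherwise the batch is complete.

The range of a batch of size $y$ has at most $12gy\le12g\eta m<\Delta$ white vertices. Since $A_0$ is not near, the range lies after the window and before $f_{\omega+N}$. The ranges are disjoint by construction. Each of them starts just after a bunch, so together they contain at most $12gX/h=O(\eta X)$ black vertices. Delete the primary edges at these black vertices.

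\smallskip\noindent{\em Matching a batch.}
Let $b$ belong to the group of $A$, in a batch of size $y$. The range, together with the last vertex of $A_0$, is an arc that contains the last vertex of $A$ and has $2y\ge\eta\varepsilon a$ reserved vertices. Since $A$ is not dangerous for $b$, at most $2\eta y$ bad edges join $b$ to the range.

For $0\le z<y$, consider the matching that joins the $i$th vertex of the batch to the $(i+z)$th reserved vertex of the range, for $1\le i\le y$. These $y$ matchings are edge-disjoint, so one of them has at most $2\eta y$ bad edges. Its other edges are the secondary edges of the batch.

\smallskip\noindent{\em The twist.}
Let $\tau_{\lambda,\omega}$ consist of the secondary edges and the surviving primary edges. Each of them has one end in the window and one end after it. So they form a twist provided that both sets of ends put the edges in the same order. This is clear for two edges of the same kind. Consider a primary edge of $A'$, with black end $b'$, and a secondary edge from the group of $A$. If $A'$ precedes or equals $A$, the primary edge comes first in the window. Moreover, $b'$ is neither in nor after the range used by the secondary edge, so it precedes that range. If $A'$ follows $A$, the primary edge comes second in the window, and $b'$, which is neither in nor before the range, follows it. Thus $\tau_{\lambda,\omega}$ is a twist.

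\smallskip\noindent{\em Its size.}
We list the black vertices missed by $\tau_{\lambda,\omega}$ and bound their average number, counting $0$ when $\omega$ is not regular.
\begin{itemize}
\item Vertices in the slots of near bunches. These slots lie in an initial and a final part of the window, each with $\ceil{\eta\lambda m}$ free vertices. By \eqref{eq:avg} and \eqref{eq:lambda}, the average is $O(\eta d)$.
\item Covered vertices: at most $\lambda S/M$, by Lemma~\ref{lem:primary}(c).
\item Vertices in the slot of an outer bunch that is dangerous for them: $o(d)$, by Lemma~\ref{lem:danger}.
\item Vertices of discarded groups: at most $\eta\varepsilon m=\eta d$.
\item Ends of deleted primary edges, or of bad edges in the chosen matchings. There are $O(\eta X)$ of them, so the average is $O(\eta d)$.
\end{itemize}
Since $m-k=d$ and there are $(1-O(\eta))n$ regular indices, the lemma follows.
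\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
By Lemma~\ref{lem:turan}, $\lambda S\le(1+o(1))\lambda d\ell\le\lambda d\ell+o(dn)$. So by Lemma~\ref{lem:twists} there is an absolute constant $C$ such that, for each $\lambda$, the twists $\tau_{\lambda,\omega}$ contain at least $d\,((1-C\eta)n-\lambda\ell)_+$ crossings, counted with multiplicity. Sum over $1\le\lambda\le n/\ell$.

A crossing is counted at most once as a pair of primary edges, by Lemma~\ref{lem:primary}(b). It is never counted as a pair of secondary edges, since these are not bad. It can be counted as a primary and a secondary edge only if it involves a reserved vertex, and then at most twice for each $\lambda$, by Lemma~\ref{lem:primary}(a). Therefore
\[
d\,T\bigl((1-C\eta)n,\ell\bigr)\le\kappa+\frac n\ell\cdot\frac{12\kappa}{g}=(1+o(1))\kappa.
\]
The left-hand side equals $(1-C\eta)\,d\,T(n,\ell/(1-C\eta))$. By \eqref{eq:T}, we conclude that $\kappa\ge d\,T(n,(1+O(\eta))\ell)$.
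\end{proof}

\section{$k$-page crossing numbers of $K_{k+d,n}$: upper bounds}\label{sec:upper}

\subsection{From embeddings to drawings}

A {\em double} at a white vertex is a pair of edges at that vertex which lie in the same page. The next lemma is the blow-up argument of~\cite[Proposition~18]{dKPS}, where $D=1$.

\begin{lemma}\label{lem:blow}
If $K_{m,n_0}$ has a $k$-page embedding with at most $D$ doubles at each white vertex, then $\nu_k(K_{m,n})\le D\,T(n,n_0)$ for all $n$.
\end{lemma}

\begin{proof}
Replace each white vertex by $\floor{n/n_0}$ or $\ceil{n/n_0}$ consecutive copies, $n$ in all, whose edges inherit their pages. Edges at copies of different vertices do not cross. Each of the $T(n,n_0)$ pairs of copies of a common vertex gives one crossing for each double at that vertex.
\end{proof}

\subsection{Constructing embeddings with few doubles}

Arrange $n_0$ white vertices and some {\em blocks} of consecutive black vertices on the circle; two blocks may be adjacent. Give each block $A$ a positive integer {\em length} $L_A$, and let $L$ be the sum of the lengths. Unroll the circle, and identify the white vertices with $\mathbb Z$. For a white vertex or block $z$, let $P(z)$ be the signed total length of the blocks between the white vertex $0$ and the start of $z$.

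\begin{lemma}\label{lem:assign}
Suppose that for each block $A$, with $a$ vertices, there are a real $\theta_A\in[0,1/2]$ and an integer $E_A\ge0$ such that
\begin{itemize}
\item[\rm(i)] $P(v)-P(u)>\theta_A(v-u)-E_A-1$ for all white vertices $u\le v$;
\item[\rm(ii)] $L_A=a-\floor{(a-1)\theta_A}+E_A$.
\end{itemize}
Then the complete bipartite graph on these vertices has an $L$-page embedding with at most $\sum_A\ceil{(a-1)\theta_A}$ doubles at each white vertex.
\end{lemma}

\begin{proof}
Let $Q_A(v):=\max_{u\le v}\{P(u)+\theta_A(v-u)\}$. The maximum exists, because $P(u+n_0)=P(u)+L$ and (i) implies $\theta_An_0\le L$. We have
\[
P(v)\le Q_A(v)<P(v)+E_A+1,\qquad Q_A(v+1)\ge Q_A(v)+\theta_A,\qquad Q_A(v+n_0)=Q_A(v)+L.
\]
If $b_0,\ldots,b_{a-1}$ are the vertices of a block $A$ on the line, in order, put
\[
\phi(vb_j):=P(A)+\floor{Q_A(v)+j(1-\theta_A)}.
\]
Moving either end of an edge forward by a period adds $L$ to $\phi$. So we may place each edge in page $\phi\bmod L$. By (ii),
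\begin{equation}\label{eq:range}
P(v)+P(A)\le\phi(vb_j)<P(v)+P(A)+L_A.
\end{equation}

We claim that $\phi(xy)<\phi(x'y')$ for any two edges on the line with $x<x'$ and $y<y'$. If $x,x'$ or $y,y'$ lie in a common block $A$, then the expression inside the floor increases by at least $\theta_A+(1-\theta_A)=1$. Otherwise, associate the point $P(v)$ with a white vertex $v$, and the interval $[P(A),P(A)+L_A]$ with each vertex of a block $A$. The set associated with $x$ then lies weakly to the left of that of $x'$, and likewise for $y$ and $y'$. So the claim follows from \eqref{eq:range}.

Two interleaving edges lift to edges $xy$ and $x'y'$ with $x<x'<y<y'<x^+$, where $x^+$ is $x$ moved forward by a period. The claim gives $\phi(xy)<\phi(x'y')<\phi(yx^+)=\phi(xy)+L$, so the two edges are in different pages.

By \eqref{eq:range}, the edges from $v$ to different blocks lie in different pages. Along a block, $\phi(vb_j)$ increases in steps of $0$ or $1$. At most $\ceil{(a-1)\theta_A}$ steps are $0$, and no two of these are consecutive, since $\theta_A\le1/2$. This gives the bound on the doubles.
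\end{proof}

A block with one vertex always gets $\theta_A=E_A=0$ and $L_A=1$, and satisfies (i) trivially. Our first application uses the vertex order of~\cite{ENO}. For $d=1$ it recovers~\cite[Proposition~19]{dKPS}.

\begin{proposition}\label{pro:two}
Let $d\ge1$, $w\ge2$, and $m>dw$ be integers. Then $K_{m,w(m-dw)}$ has an $(m-d)$-page embedding with at most $d$ doubles at each white vertex.
\end{proposition}

\begin{proof}
Take $t:=m-dw$ white runs of size $w$, separated by $t-1$ single black vertices and one block $A$ of size $dw+1$. Let $\theta_A=1/w$ and $E_A=0$, so that $L_A=dw+1-d$ and $L=m-d$. Condition (i) holds because $P(v)-P(u)\ge\floor{(v-u)/w}$.
\end{proof}

For larger $d$ we use blocks of $r+1$ widely separated sizes. Two-colored sequences with structure on many scales have been used before in related matching problems, by Bukh, Guruswami, and H{\aa}stad~\cite{BGH} and by Cs\'oka, Bl\'azsik, Kir\'aly, and Lenger~\cite{CBKL}.

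\begin{proposition}\label{pro:many}
Fix an integer $r\ge2$ and a sufficiently small $\eta>0$, and let $m^{(r-1)/r}\ll d\ll m$. For large $m$ there is an integer
\[
n_0\ge(1-O(\eta))\,\frac{r}{2r+2}\cdot\frac{m^2}{d}
\]
such that $K_{m,n_0}$ has an $(m-d)$-page embedding with at most $(1+O(\eta))d$ doubles at each white vertex.
\end{proposition}

\begin{proof}
Put
\[
q:=\floor{(m/(r+1))^{1/r}},\qquad t:=q^r,\qquad w:=\floor{(1-2\eta)rm/(2d)}.
\]
Then $t\sim m/(r+1)$ and $1\ll w\ll q$. Take $t$ white runs of size $w$; the number $n_0=tw$ is as required. After the $x$th run, insert a block of {\em level} $i$ and size $q^i$ for every $i\in\{0,\ldots,r\}$ such that $q^i$ divides $x$. Each level has $t$ black vertices. Insert the remaining $m-(r+1)t$ black vertices, as single blocks, after the last run.

For a block of level $i\ge1$ use the parameters
\[
\theta_i:=(1-\eta)\,i/w,\qquad E_i:=iq^{i-1},
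\]
and define its length $L_i$ by (ii). Since $w\ll q$, we have $q^i-L_i\sim\theta_iq^i$. In particular, every block has length at least $1-\eta$ times its size.

Between the white vertices $u$ and $u+wq^{i-1}$ there are $q^{i-1}$ black vertices of each of the levels $0,\ldots,i-1$. Hence $P(u+wq^{i-1})-P(u)\ge(1-\eta)iq^{i-1}=\theta_iwq^{i-1}$. It follows that for $u\le v$,
\[
P(v)-P(u)\ge\theta_i(v-u-wq^{i-1})\ge\theta_i(v-u)-E_i,
\]
and so Lemma~\ref{lem:assign} applies. Both $m-L$ and the resulting bound on the doubles are asymptotic to
\[
t\sum_{i=1}^r\theta_i\sim(1-\eta)\frac{rm}{2w}\sim\frac{1-\eta}{1-2\eta}\,d.
\]
Thus $L\le m-d$ for large $m$, and the proposition follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $m:=k+1$ and $\ell:=\floor{m^2/4}$. For the lower bound we argue as in~\cite[Proposition~13]{dKPS}. Given a $k$-page drawing, declare two white vertices adjacent if some crossing involves both. By Theorem~\ref{thm:page}, the resulting graph has no independent set of size $\ell+1$. By Tur\'an's theorem it has at least $T(n,\ell)$ edges, and so the drawing has at least that many crossings.

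The upper bound is~\cite[Lemma~20]{dKPS}. It also follows from Lemma~\ref{lem:blow} and Proposition~\ref{pro:two} with $d=1$ and $w=\ceil{m/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The lower bound is Proposition~\ref{pro:lower}. For the upper bound, let $m:=k+d\sim k$. In the first range apply Proposition~\ref{pro:two} with $w=\ceil{m/(2d)}$. In the second apply Proposition~\ref{pro:many}, and in the third apply the same proposition with a fixed $r\ge1/\eta$. In each case Lemma~\ref{lem:blow} and \eqref{eq:T} give, for large $k$ and all $n$,
\[
\nu_k(K_{m,n})\le(1+O(\eta))\,d\,T\bigl(n,(1-O(\eta))\ell\bigr)\le d\,T\bigl(n,(1-O(\eta))\ell\bigr).
\]
Rescaling $\eta$ gives the stated inequality. The last two assertions follow from \eqref{eq:T} and from the fact that $T(n,x)=0$ exactly when $n\le x$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:exact} settles the case $d=1$ completely. Theorem~\ref{thm:general} leaves out the critical orders $d=\Theta(k^{r/(r+1)})$. There our upper bound holds with $\gamma=r/(2r+2)$, and our lower bound holds with $\gamma=(r+1)/(2r+4)$. For $n\gg k^2/d$ this gives
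\[
1+\frac1{r+1}-o(1)\le\frac{\nu_k(K_{k+d,n})}{d^2n^2/k^2}\le1+\frac1r+o(1).
\]
We do not know how the ratio moves from one value to the other.

The proof of the lower bound needs $d\ll k$, so that the window is a small part of the circle. It therefore does not determine $\nu_k(K_{m,n})$ when $m/k$ tends to a constant greater than $1$. Nor does it decide whether the upper bound $k^{-2}\binom m2\binom n2$ of~\cite{dKPS} is asymptotically sharp for fixed $k\ge3$ and $m,n\to\infty$.

\end{document}
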